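\documentclass[twoside]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Partial Wave Ambiguities in Hadron Spectroscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambiguities in linearly polarized photoproduction of two pseudoscalar mesons are classified for every finite wave set used in both reflectivities. With one nucleon spin amplitude per reflectivity, generic amplitudes are unique except for three explicit families of wave sets. With the full nucleon spin and all waves up to any given spin, the exotic $\eta^{(\prime)}\pi$ $P$-wave yield is generically undetermined on an unpolarized target and determined on a transversely polarized one.
\end{abstract}

\maketitle

\section{Introduction}

Resonances are identified in partial waves, but experiments measure intensities. It has been known since the early phase shift analyses that the intensities need not fix the waves, because conjugating a zero of an amplitude leaves its modulus unchanged~\cite{barrelet}. Chung worked out the resulting ambiguities for two pseudoscalars produced by a pion beam~\cite{chung}. They matter most in the $\eta^{(\prime)}\pi$ system, whose odd waves have exotic quantum numbers. Szczepaniak's review~\cite{review} presents the $\eta'\pi$ $P$-wave as a hybrid meson candidate, points ahead to GlueX and CLAS12, and closes by asking for reliable ways of extracting amplitudes from polarized data. It leaves open whether such data determine the amplitudes at all.

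The photoproduction formalism was later given in Ref.~\cite{mathieu}. Smith {\it et al.}~\cite{smith} showed that linear polarization removes the ambiguities of some $S$ and $D$ wave sets with one reflectivity, and argued that larger sets should behave alike. Guo {\it et al.}~\cite{guo} included both reflectivities and found a continuous ambiguity for a pair of waves with opposite spin projections. Taking discrete ambiguities to be absent, they proposed that the solution is unique whenever there are at least as many independent moments as parameters. Glazier and Mathieu~\cite{glazier} added circular polarization and found unique numerical solutions in examples with $\ell\le2$. Leahy {\it et al.}~\cite{leahy} extended the formalism to electroproduction and polarized nucleons. To my knowledge there has been no proof of uniqueness for general wave sets, and no list of the exceptions.

In this paper I give both, with no restriction on the spins. One family of exceptions, which contains the complete $P$-wave, has a discrete ambiguity and violates the counting criterion of Ref.~\cite{guo}. I then restore the nucleon spin and determine which experiment measures the exotic yield.

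\section{The amplitude template}
\label{template}

Consider $\gamma p\to\eta^{(\prime)}\pi p$ at fixed energy, momentum transfer and pair mass. In the pair rest frame one meson moves along the unit vector $(x,y,z)$, with angles $\Omega=(\theta,\phi)$, and the $y$ axis is normal to the production plane. The photon polarization makes an angle $\Phi$ with this plane. Let $\tau/2$ and $\tau'/2$ be the target and recoil spin projections on the normal, and put $\epsilon=\tau\tau'$. Reflection in the plane reverses $\phi$ and $\Phi$ and multiplies the amplitude by $\epsilon$. Being linear in the polarization vector, the amplitude therefore equals $U_{\epsilon\tau}e^{-i\Phi}+\epsilon\tilde U_{\epsilon\tau}e^{i\Phi}$, where
\begin{equation}
U_{\epsilon\tau}=\sum_{(\ell,m)\in{\cal W}}[\ell]^{\epsilon\tau}_m\,Y_\ell^m(\Omega),\qquad \tilde U(\theta,\phi)=U(\theta,-\phi).
\end{equation}
The sign $\epsilon$ is the reflectivity. The wave set ${\cal W}$ consists of $n$ pairs $(\ell,m)$ and is the same for both values of $\epsilon$. For a given $\tau$, a beam with linear and circular polarizations $P_L$ and $P_C$ gives the intensity $I^0-P_L(I^1\cos2\Phi+I^2\sin2\Phi)-P_CI^3$, with
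\begin{equation}
I^0=\sum_\epsilon\big(|U_{\epsilon\tau}|^2+|\tilde U_{\epsilon\tau}|^2\big),\quad
I^1+iI^2=-2\sum_\epsilon\epsilon\,U_{\epsilon\tau}\tilde U_{\epsilon\tau}^*,\quad
I^3=\sum_\epsilon\big(|U_{\epsilon\tau}|^2-|\tilde U_{\epsilon\tau}|^2\big).
\label{int}
\end{equation}
On an unpolarized target these are summed over $\tau$. References~\cite{smith,guo,glazier} keep one nucleon spin amplitude per reflectivity, which gives Eq.~(\ref{int}) with $\tau$ dropped. I do the same until Sec.~\ref{hyb}.

Let $V$ be the complex span of the $n$ harmonics. On $V$ there is the ordinary product $pq$ and a second symmetric bilinear product, $p\circ q=(p\tilde q+\tilde pq)/2$. Separating the real and imaginary parts of the partial waves gives $U_+=p_1+ip_2$ and $U_-=p_3+ip_4$, where the $p_j\in V$ have real coefficients. With $\epsilon_1=\epsilon_2=1$ and $\epsilon_3=\epsilon_4=-1$, a linearly polarized beam measures
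\begin{equation}
D(p)=\Big(\sum_jp_j\circ p_j,\ \sum_j\epsilon_jp_j^2\Big)=\tfrac12\big(I^0,\,-I^1-iI^2\big).
\label{data}
\end{equation}
These data depend only on the real symmetric matrices $\rho^\epsilon$ with entries ${\rm Re}\,[\ell]^\epsilon_m[\ell']^{\epsilon*}_{m'}$. If $\mu_1$ and $\mu_2$ denote the linear maps on symmetric matrices defined by the products $p\circ q$ and $pq$, then
\begin{equation}
D=\big(\mu_1(\rho^++\rho^-),\ \mu_2(\rho^+-\rho^-)\big).
\label{lin}
\end{equation}
The $\rho^\epsilon$ range over all positive semidefinite matrices of rank at most two. They fix the waves up to an overall phase and a complex conjugation in each reflectivity, and I count solutions with the same $\rho^\pm$ as one.

A statement holds for {\it generic} amplitudes if it holds outside the zero set of a nonzero polynomial in their real and imaginary parts. The exceptions then have measure zero. Only the true amplitudes are assumed generic. Competing solutions may be any amplitudes in the same wave set.

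\section{Linearly polarized beam}

\subsection{Classification of wave sets}

\begin{theorem}\label{main}
Let $I^0$, $I^1$ and $I^2$ be known. For generic amplitudes the following holds.
\begin{enumerate}
\item[(a)] If all waves have the same $m$, the data are equivalent to $|U_+|^2$ and $|U_-|^2$. The problem reduces to two independent copies of the classical one~\cite{barrelet}.
\item[(b)] If ${\cal W}=\{(\ell,m),(\ell,-m)\}$ with $m\ne0$, there is a one-parameter family of solutions.
\item[(c)] If ${\cal W}=\{(\ell,m),(\ell,-m),(\ell',0)\}$ with $m\neq0$, there are at least two and at most four solutions.
\item[(d)] For every other finite wave set the solution is unique.
\end{enumerate}
\end{theorem}

Case (b) is the ambiguity of Ref.~\cite{guo}, and I call such a set a mirror pair. Case (d) includes the set of all waves with $\ell\le L$ for every $L\ge1$, and the set of all even waves with $\ell\le L$ for every $L\ge2$.

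The proof uses the following properties of $Y_\ell^m=f_{\ell m}(\theta)e^{im\phi}$. The function $f_{\ell m}$ is real, analytic, and vanishes to order exactly $|m|$ at $\theta=0$. Two of these functions are proportional only if they have the same $\ell$ and $|m|$. Finally,
\begin{equation}
(fe^{im\phi})\circ(ge^{im'\phi})=fg\cos(m-m')\phi .
\end{equation}

\subsection{The ambiguous sets}
\label{small}

In case (a), $I^0=2(|U_+|^2+|U_-|^2)$ and $I^1+iI^2=-2e^{2im\phi}(|U_+|^2-|U_-|^2)$, which is the claim.

Next take two waves with different $m$. The map $\mu_2$ is injective, since the three products have different $\phi$ dependence. The image of $\mu_1$ is spanned by $f^2$, $g^2$ and $fg\cos(m-m')\phi$. Unless the waves form a mirror pair these are independent, and Eq.~(\ref{lin}) fixes $\rho^\pm$. This proves (d) for $n=2$. For a mirror pair, the kernel of $\mu_1$ is spanned by ${\rm diag}(1,-1)$. Adding the same small multiple of it to the two positive definite matrices $\rho^\pm$ gives the family (b).

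In case (c) use the basis $h$, $f\cos m\phi$, $if\sin m\phi$, where $h=f_{\ell'0}$ and $f=f_{\ell m}$. Its elements have real coefficients in terms of the harmonics. Again $\mu_2$ is injective. The $\circ$ product of the third element with either of the first two vanishes, and the other four products are independent. By Eq.~(\ref{lin}), all solutions therefore have the form
\begin{equation}
\rho^\epsilon(\nu)=\begin{pmatrix}G_\epsilon&c_\epsilon+\nu\\(c_\epsilon+\nu)^T&d_\epsilon\end{pmatrix},\qquad\nu\in\mathbb R^2,
\end{equation}
with the true one at $\nu=0$. Generically the $2\times2$ block $G_\epsilon$ is positive definite and $d_\epsilon>0$. The matrix is then positive semidefinite of rank two exactly when
\begin{equation}
(c_\epsilon+\nu)^TG_\epsilon^{-1}(c_\epsilon+\nu)=d_\epsilon,\qquad\epsilon=\pm .
\end{equation}
These are two ellipses through $\nu=0$. Their normals there, $G_\epsilon^{-1}c_\epsilon$, are generically not parallel, so the ellipses cross and must meet again. Distinct ellipses have at most four common points, which proves (c). A similar intersection of ellipses appears in Ref.~\cite{glazier} for a mirror pair with circular polarization.

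For example, the $P$-wave amplitudes $p=(z+iy,\,x,\,z,\,x+iy)$ and $p'=(z,\,x-iy,\,z-iy,\,x)$ both give $D=(2,\,2iy(z-x))$. The sets (c) have ten independent moments and ten parameters, so they satisfy the criterion of Ref.~\cite{guo}. The single solution of the $P$-wave fit in Ref.~\cite{glazier} is not in conflict with (c). That fit leaves nonzero residuals, which at a least-squares minimum of ten equations in ten unknowns requires a singular Jacobian, and hence a nongeneric point.

\subsection{Products of waves}

From now on $n\ge3$ and at least two values of $m$ occur. Angle brackets denote spans. For a subspace $\Pi\subset V$, the spans of the two kinds of products are written $\Pi V$ and $\Pi\circ V$.

\begin{lemma}\label{count}
Unless ${\cal W}$ is of type (c), it contains waves $a,b$ with $\dim\,\langle a,b\rangle\circ V\ge n+2$.
\end{lemma}

\begin{proof}
Let $A_m$ be the span of the $f_{\ell m}$ present at a given $m$, and let $m_1$ and $m_2$ be the smallest and largest $m$. For $a=fe^{im_1\phi}$, the space
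\begin{equation}
a\circ V=\bigoplus_{j\ge0}fA_{m_1+j}\cos j\phi
\end{equation}
has dimension $n$, so $b$ must add two dimensions. Note that if $g/f$ is not constant and $A\neq0$ is a finite-dimensional space of analytic functions, then $gA\not\subset fA$. Otherwise multiplication by $g/f$ would have an eigenvector in $A$.

{\it Case 1:} $\dim A_{m_1}\ge2$. Take for $b$ a second wave with $m=m_1$. It adds at least one dimension for each value of $m$ present. The case $\dim A_{m_2}\ge2$ follows from $m\to-m$.

{\it Case 2:} $A_{m_1}=\langle f\rangle$ and $A_{m_2}=\langle g\rangle$, with $g/f$ not constant. Take $b=ge^{im_2\phi}$. It adds $g^2$ at frequency $j=0$. Suppose it adds nothing for $0<j<m_2-m_1$. Then $gA_{m_2-j}\subset fA_{m_1+j}$ for all these $j$. Using this for $j$ and for $m_2-m_1-j$ gives $g^2A_{m_1+j}\subset f^2A_{m_1+j}$. This is impossible, because $n\ge3$ makes one of these spaces nonzero.

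{\it Case 3:} the only extreme waves are a mirror pair $fe^{\pm iM\phi}$. The other, inner, waves have $|m|<M$. Any inner wave $b=he^{im\phi}$ adds $h^2$ at frequency zero, since $h^2$ and $f^2$ vanish to different orders. A second dimension is found as follows.
\begin{itemize}
\item If $b$ is the only inner wave, then $m\ne0$ because (c) is excluded. The product $b\circ(fe^{iM\phi})$ has frequency $M-m$, while $a\circ V$ contains only the frequencies $0$, $M+m$ and $2M$.
\item If two inner waves $h,h'$ have the same $m$, then $h^2,hh',h'^2$ are independent, and $f^2\notin\langle hh'\rangle$ by the order of vanishing. So $f^2$ cannot lie in both $\langle h^2,hh'\rangle$ and $\langle hh',h'^2\rangle$. One of the two waves therefore adds two dimensions at frequency zero.
\item Otherwise there are several inner waves, all with different $m$. Choose $b$ with the least $|m|$, and let $b'$ be another. Then $b\circ b'$ has nonzero frequency and vanishes to order $|m|+|m'|$. Every element of $a\circ V$ vanishes to order at least $|m|+M$, which is larger.\qedhere
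\end{itemize}
\end{proof}

The $n$ harmonics, taken as homogeneous coordinates, map the sphere into $\mathbb{CP}^{n-1}$. Let $X$ be the smallest algebraic set containing the image. It is irreducible, has dimension at most two, and lies in no hyperplane. Elements of $V$ are linear forms on $X$, and homogeneous relations among the waves hold on $X$. If two ratios of waves have a Jacobian in $(\theta,\phi)$ that is not identically zero, then $X$ is a surface.

\begin{lemma}\label{alt}
If $X$ is not a surface, then all waves have different $m$ and $\mu_1$ is injective.
\end{lemma}

\begin{proof}
Two waves with equal $m$ and a third with another $m$ give ratios with nonzero Jacobian. So all $m$ are different. For three waves with $m_1<m_2<m_3$, vanishing of the Jacobian reads
\begin{equation}
(m_3-m_1)\frac{d}{d\theta}\log\frac{f_2}{f_1}=(m_2-m_1)\frac{d}{d\theta}\log\frac{f_3}{f_1}.
\end{equation}
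The residue at $\theta=0$ shows that the points $(m_i,|m_i|)$ are collinear, so $m_1$ and $m_3$ do not have opposite signs. Hence either all $m\ge0$ or all $m\le0$. The product $ff'\cos(m-m')\phi$ then has frequency $|m-m'|$ and order of vanishing $|m+m'|$. These two numbers determine the pair of waves, so the products are independent.
\end{proof}

Now let $a,b,c,d$ be elements of $V$ whose $4n$ coefficients are indeterminates. Let $K$ be the field of rational functions of these coefficients, and put $V_K=V\otimes K$. Ranks over $K$ equal ranks at generic values of the coefficients, and are at least the ranks at any special values. I use a standard result, Proposition 18.10 of Ref.~\cite{harris}: if an irreducible projective variety of dimension $k\ge1$ lies in no hyperplane, then a general hyperplane section spans that hyperplane, and is irreducible when $k\ge2$.

\begin{lemma}\label{prime}
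Let $X$ be a surface and let $\Pi$ be $\langle a\rangle$ or $\langle a,b\rangle$. If $q,e\in V_K$ and $qe\in\Pi V_K$, then $q\in\Pi$ or $e\in\Pi$. Consequently, for $\Pi=\langle a,b\rangle$ and $q\notin\Pi$,
\begin{equation}
\dim(\Pi V_K+qV_K)=3n-3 .
\label{three}
\end{equation}
\end{lemma}

\begin{proof}
Clear denominators, so that the relation is polynomial in the coefficients of $a,b,c,d$. Consider the pairs formed by a point of $X$ and values of the coefficients for which the generators of $\Pi$ vanish at that point. They form a vector bundle over $X$, which is irreducible. The product $qe$ vanishes on it, so one factor, say $e$, vanishes identically on it. For general coefficients, the quoted result, applied once or twice, shows that $X\cap\{\Pi=0\}$ spans the linear space $\{\Pi=0\}$. The linear form $e$ vanishes on this set and so lies in $\Pi$. This holds for a dense set of coefficients, and hence over $K$.

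For the last claim, $be\in aV_K$ forces $e\in\langle a\rangle$, so $\dim\Pi V_K=2n-1$. Likewise $qe\in\Pi V_K$ forces $e\in\Pi$, so $qV_K$ adds $n-2$ dimensions.
\end{proof}

\subsection{Uniqueness}
\label{uniq}

It remains to prove (d) for $n\ge3$. Allow complex coefficients in the $p_j$, so that $D$ is a polynomial map on $\mathbb C^{4n}$. This is harmless, since a nonzero polynomial cannot vanish on all of $\mathbb R^{4n}$. The image of the differential of $D$ is
\begin{equation}
T(p)=\big\langle(p_j\circ e,\ \epsilon_jp_je):\ e\in V,\ j=1,\dots,4\big\rangle .
\end{equation}
The two overall phases are unobservable, so $\dim T(p)\le4n-2$.

Passing from a second solution to tangent spaces is the contact locus method of tensor decomposition~\cite{cov}, applied to sums of squares in Ref.~\cite{ot}. The additional ingredient here is the limit in Step 2, in which the two reflectivities coincide and $T$ splits into a direct sum.

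{\it Step 1. A second solution has no new tangent directions.} Let $Z$ be the smallest algebraic set containing the image of $D$. For generic $p$, the point $D(p)$ is a smooth point of $Z$ and $T(p)$ is the tangent space there, by generic smoothness. If $D(p')=D(p)$, the differential at $p'$ maps into the same tangent space. Hence $T(p')\subset T(p)$, whether or not $p'$ is generic.

{\it Step 2. The tangent space fixes two planes.} I claim that for generic $p$,
\begin{equation}
(q\circ e,\ qe)\in T(p)\ \text{ for all }e\in V\quad\Longrightarrow\quad q\in\langle p_1,p_2\rangle .
\label{claim}
\end{equation}
The condition on $q$ is a linear system depending polynomially on $p$. If the claim fails, this system has a solution outside $\langle p_1,p_2\rangle$ that is a rational function of $p$. Substitute
\begin{equation}
p_1=a,\qquad p_2=b,\qquad p_3=a+sc,\qquad p_4=b+sd,
\end{equation}
with $s$ a further indeterminate. This is allowed because the $4n$ coefficients remain algebraically independent. Put $\Pi=\langle a,b\rangle$. By subtracting an element of $\Pi$, arrange that the solution $q(s)$ lies in a complement of $\Pi$ independent of $s$. After multiplication by a power of $s$, it is regular and nonzero at $s=0$. Then $q_0=q(0)$ belongs to $V_K$ but not to $\Pi$.

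The vectors $(p_j\circ e,\epsilon_jp_je)$ and $(q\circ e,qe)$ together span at most $4n-2$ dimensions. Rank cannot increase at $s=0$, so their values there span a space $T_0$ over $K$ with
\begin{equation}
\dim T_0\le4n-2 .
\label{upper}
\end{equation}
But $T_0$ contains $(a\circ e,\pm ae)$ and $(b\circ e,\pm be)$ with both signs. It therefore contains the direct sum $(\Pi\circ V_K)\oplus(\Pi V_K)$, as well as all the vectors $(q_0\circ e,q_0e)$.

If $X$ is a surface, project $T_0$ on its second component. The image has dimension at least $3n-3$ by Eq.~(\ref{three}). The kernel contains $\Pi\circ V_K$, of dimension at least $n+2$ by Lemma~\ref{count}.

If $X$ is not a surface, project on the first component. Since $\mu_1$ is injective by Lemma~\ref{alt}, the image $\langle a,b,q_0\rangle\circ V_K$ has dimension $n+(n-1)+(n-2)=3n-3$. The kernel contains $\Pi V_K$. Specializing $a$ and $b$ to the waves with smallest and largest $m$ gives products with $2n-1$ different powers of $e^{i\phi}$. So the kernel has dimension at least $2n-1\ge n+2$.

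In both cases $\dim T_0\ge4n-1$, contradicting Eq.~(\ref{upper}). This proves (\ref{claim}). Exchanging the two reflectivities gives the corresponding statement for $\langle p_3,p_4\rangle$. By Step 1, every second solution has $p_1',p_2'\in\langle p_1,p_2\rangle$ and $p_3',p_4'\in\langle p_3,p_4\rangle$.

{\it Step 3. The planes fix the solution.} The difference $D(p')-D(p)$ is now a linear combination of the six vectors $(p_i\circ p_j,\epsilon_ip_ip_j)$ with $i\le j$ and $\epsilon_i=\epsilon_j$. If these are independent, then $D(p')=D(p)$ implies $\rho'^\pm=\rho^\pm$. It is enough to check independence at one point. Take $p_3=p_1$ and $p_4=p_2$ to be two waves with different $m$ that are not a mirror pair, which exist because $n\ge3$. Independence is then the two-wave result of Sec.~\ref{small}. This completes the proof of Theorem~\ref{main}. \hfill$\square$

\subsection{Circular polarization and a single reflectivity}

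Write $I^3=C_++C_-$ for the contributions of the two reflectivities. Conjugating the waves of reflectivity $\epsilon$ reverses the sign of $C_\epsilon$. When two values of $m$ are present, $C_+$, $C_-$ and their sum are generically nonzero. In case (d), circular polarization thus removes both conjugations and leaves only the two overall phases.

If the fit has only one reflectivity, as in Ref.~\cite{smith}, then every wave set with two or more values of $m$ is generically unambiguous. For $n=2$, or when $X$ is not a surface, one of the maps $\mu_i$ is injective. When $X$ is a surface, Step 1 applied to $p_1^2+p_2^2$ gives $p_j'V\subset\langle p_1,p_2\rangle V$. Lemma~\ref{prime} puts $p_j'$ in $\langle p_1,p_2\rangle$, and $p_1^2,p_1p_2,p_2^2$ are independent.

The last argument also applies to the functions $f_{\ell m}\sin m\phi$ of natural exchange with a pion beam, provided two waves share one $m$ and a third has another. It confirms the observation by COMPASS~\cite{compass} that an $m=2$ wave removes the $\eta\pi$ ambiguities.

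\section{Hybrid mesons and the nucleon spin}
\label{hyb}

I now keep all four functions $U_{\epsilon\tau}$. The yield of spin $\ell$ is proportional to
\begin{equation}
N_\ell=\sum_{m,\epsilon,\tau}\big|[\ell]_m^{\epsilon\tau}\big|^2 ,
\end{equation}
and $N_1$ is the quantity sought in a hybrid meson search.

\subsection{Unpolarized target?}

On an unpolarized target there are more parameters than moments~\cite{leahy}. Counting does not show whether spin-summed yields such as $N_1$ are affected. In fact all of them are.

\begin{theorem}\label{unpol}
Let ${\cal W}$ contain all waves with $\ell\le L$, where $L\ge1$, and let $I^0,\dots,I^3$ be known for an unpolarized target. For generic amplitudes, the solutions near the true one form a manifold of dimension $8L+6$. On it each $N_\ell$ with $0\le\ell\le L$ takes all values in an open interval, and so does the total yield of odd waves.
\end{theorem}

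\begin{proof}
The data are equivalent to $F=\sum_{\epsilon\tau}|U_{\epsilon\tau}|^2$ and $G=\sum_{\epsilon\tau}\epsilon\,U_{\epsilon\tau}\tilde U_{\epsilon\tau}^*$. Both lie in the span $H$ of the harmonics with $\ell\le2L$. The function $F$ is real and $G$ has real coefficients, so each ranges in a real space of dimension $(2L+1)^2$. It suffices to find one point where $(F,G,N_\ell)$ has a surjective differential. The same then holds generically, and the implicit function theorem gives the claim, with dimension $8(L+1)^2-2(2L+1)^2=8L+6$.

Put $w=(x+iy)^L$, $u=(1+z)^L$ and $v=(1-z)^L$. For both values of $\epsilon$ choose
\begin{equation}
U_{\epsilon+}=w+2iw^*,\qquad U_{\epsilon-}=u+iv .
\end{equation}
First, $\langle w,w^*,u,v\rangle V=H$. To see this, represent the direction by a unit spinor $\xi$. Then $V$ is spanned by the monomials $\xi_1^j\xi_2^{L-j}\xi_1^{*k}\xi_2^{*L-k}$, and $w,w^*,u,v$ are multiples of the four with $j,k\in\{0,L\}$. The space $H$ is spanned by the same monomials with $2L$ in place of $L$, and each of those is divisible by one of the four.

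A variation $\delta U_{\epsilon\tau}=\delta_\tau$ leaves $G$ unchanged and gives $\delta F=4\,{\rm Re}\sum_\tau U_{+\tau}^*\delta_\tau$. The real and imaginary parts of the two functions $U_{+\tau}$ span $\langle w,w^*,u,v\rangle$, so every $\delta F$ is reached. A variation $\delta U_{\epsilon\tau}=\epsilon\delta_\tau$ leaves $F$ unchanged. By Eq.~(\ref{data}) it changes $G$ by $w$, $w^*$, $u$ and $v$ times arbitrary elements of $V$ with real coefficients, so every $\delta G$ is reached.

Finally take the first kind of variation with $\delta_+=(-w+2iw^*)/3$ and $\delta_-=-v$. Then $\delta F=4(|w|^2-uv)=0$, so the data are unchanged to first order. Let $u_\ell$ be the spin-$\ell$ component of $u$. That of $v$ is $(-1)^\ell u_\ell$, and $w$ has spin $L$. In the norm of square integrable functions on the sphere,
\begin{equation}
\tfrac14\,\delta N_\ell=\delta_{\ell L}\|w\|^2-(-1)^\ell\|u_\ell\|^2 .
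\end{equation}
By Rodrigues' formula, $u_\ell$ is a nonzero multiple of $P_\ell(z)\int_{-1}^1(1-t^2)^\ell(1+t)^{L-\ell}dt$, so it does not vanish. Also
\begin{equation}
\|u_L\|^2\le\|z^L\|^2=\frac{4\pi}{2L+1}<\frac{4\pi}{L+1}\le\|w\|^2,
\end{equation}
where the last step uses $1-z^2\ge1-|z|$. Hence $\delta N_\ell\ne0$ for every $\ell\le L$, and $\delta N_\ell>0$ for every odd $\ell$.
\end{proof}

Eight of the $8L+6$ directions are unitary mixings of the two nucleon spin amplitudes, which leave the yields unchanged. A nonzero odd moment still shows that some odd wave is present. A unique fitted value of $N_1$ in a single bin, however, rests on an assumption about the nucleon spin or on leaving waves out.

\subsection{Polarized target}

With a target polarization $P_T$ along the normal, the intensity is proportional to $\sum_\tau(1+\tau P_T)I_\tau$, where $I_\tau$ is given by Eq.~(\ref{int}). Data for both signs of $P_T$ separate $I_+$ from $I_-$. This separation by nucleon transversity is familiar from pion beam experiments~\cite{becker}. Each $I_\tau$ contains exactly one amplitude per reflectivity, so Theorem~\ref{main} applies to each and gives the following.

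\begin{theorem}\label{pol}
Let ${\cal W}$ be any wave set of type (d). Suppose that $I^0$, $I^1$ and $I^2$ are known for both signs of a target polarization normal to the production plane. For generic amplitudes, all the quantities ${\rm Re}\,[\ell]^{\epsilon\tau}_m[\ell']^{\epsilon\tau*}_{m'}$ are uniquely determined. In particular, so are the intensity of every wave and every yield $N_\ell$.
\end{theorem}

Only a phase and a conjugation in each of the four sectors $(\epsilon,\tau)$ remain free, and circular polarization generically removes the conjugations. Reference~\cite{leahy} finds that target and recoil polarimetry are both needed to reconstruct the full amplitude. Theorem~\ref{pol} shows that in photoproduction the recoil measurement is not needed for the intensities, or for the relative phases within a sector. These include the $P$--$D$ phase used to look for an exotic resonance.

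\section{Outlook}

The restriction to generic amplitudes cannot be removed. The pure $S$-wave $p=(1,0,0,0)$ and the pure $P$-wave $p'=(x,z,iy,0)$ both give $D=(1,1)$ and $I^3=0$. The second has one third of its yield in negative reflectivity, so polarization does not always separate the reflectivities. The theorems assume exact intensities and a finite wave set, and fits near such special points can be poorly conditioned. Wave sets that contain both reflectivities, but with different waves in each, are not classified here.

Within these limits, adding higher waves to an unambiguous set with several spin projections, in both reflectivities, never creates a generic ambiguity unless it completes a triple of type (c). The remaining obstacle to measuring the exotic yield is the nucleon spin. A transversely polarized target in a linearly polarized beam removes it, without any model of the production mechanism.

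\end{document}
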